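\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage{fullpage}

\title{Hodograph Linearization of Hyperbolic Systems with Infinitely Many
Conservation Laws of Bounded Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
{\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}
\maketitle

\begin{abstract}
Necessary and sufficient conditions are found for an analytic system of PDEs
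in two independent variables, with $N$ distinct characteristic speeds, to have
infinitely many conservation laws of bounded order. This happens exactly when
a differential substitution of hodograph type relates it to a linear Darboux
system. In the absence of Darboux integrals, these laws depend on at most $N$
functions of one variable, and if the bound is attained the system is solved
by the linear system together with ODEs. If the symmetries of bounded order
depend on $N$ functions, no ODEs are needed. The results give a converse to
Tsarev's generalized hodograph method and extend it to inhomogeneous,
nonautonomous and fully nonlinear systems.
\end{abstract}

\section{Introduction}

Three classical mechanisms give a nonlinear hyperbolic system of partial
differential equations (PDEs) in two independent variables infinitely many
conservation laws of a fixed order. The first is an invertible mapping to a
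linear system. Such mappings are detected by symmetries \cite{KB} or by
conservation law multipliers \cite{ABW} that are built, in a prescribed way,
from the general solution of a linear system in two variables. The second is
Darboux's: one family of characteristics carries two independent invariants.
The third is Tsarev's \cite{Ts,Sev}. A diagonal system
$r^i_t=\lambda_i(r)r^i_x$ with $N$ distinct speeds has conserved densities of
order zero depending on $N$ functions of one variable exactly when it is
semi-Hamiltonian, and then the generalized hodograph method solves it through
a linear system in $N$ variables.

The converse problem is to determine all systems with infinitely many
conservation laws of bounded order, and likewise for symmetries. To our
knowledge, the existing answers restrict the system or the form of the laws.
Bryant, Griffiths and Hsu \cite{BGH} studied the conservation laws of
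hyperbolic exterior differential systems, in most detail those of lowest order
for two-component quasilinear systems. Sheftel \cite{Sh} treated hydrodynamic
symmetries of diagonal systems that depend on $x$ or $t$. For homogeneous
systems of hydrodynamic type, Bolsinov, Konyaev and Matveev \cite{BKM} recently
derived the existence of Riemann invariants from $N$ mutual symmetries. For
inhomogeneous systems, the lack of integrability criteria is noted in
\cite{OS}. The principle that enough symmetry forces linearizability is
recorded as folklore in \cite{KM}.

In this paper we solve the problem, locally, for every analytic evolution
system with simple characteristics. No form or particular order is prescribed
for the conservation laws, and Riemann invariants are not assumed to exist.
We introduce \emph{hodograph structures}, which contain all three mechanisms,
and prove the following.
\begin{enumerate}
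\item A system has infinitely many conservation laws of bounded order if and
only if it has a hodograph structure (Corollary~\ref{cor:main}).
\item If there are no Darboux integrals, the laws of each order are either
finite in number or depend on $s$ functions of one variable, with
$2\le s\le N$. In the latter case all but finitely many are given by one
explicit formula (Theorem~\ref{thm:nec}). When $s=N$, the generic solution is
obtained from a linear system and ODEs (Theorem~\ref{thm:int}).
\item If there are no Darboux integrals, the symmetries of some order depend
on $N$ functions exactly when there is such a structure that requires no ODEs
(Theorem~\ref{thm:sym}).
\end{enumerate}

We use the following notation. All functions are analytic over
$\FF=\mathbb R$ or $\mathbb C$. The given system is
\begin{equation}\label{sys}
u^a_t=F^a(x,t,u,u_x,\ldots),\qquad a=1,\ldots,N .
\end{equation}
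Write $u^a_l=\partial_x^lu^a$ and fix integers $m_a\ge0$. Let $M_k$ be the jet
space with coordinates $x,t$ and $u^a_l$, $l\le k+m_a$. Functions on $M_k$ are
said to have order at most $k$. We assume that $F^a$ has order at most
$1-m_a$, and that the matrix
\[
A^a_b=\partial F^a/\partial u^b_{m_b-m_a+1}
\]
(with entry zero if the subscript is negative) has distinct eigenvalues
$\lambda_1,\ldots,\lambda_N$ in $\FF$. The choice $m_a=0$ gives all strictly
hyperbolic systems $u_t=F(x,t,u,u_x)$. The choice $u^a=\partial_t^{a-1}w$,
$m_a=N-a$ gives all strictly hyperbolic scalar equations of order $N$. Complex
characteristics are covered by taking $\FF=\mathbb C$.

We work on a connected open subset of some $M_k$, $k\ge1$, and on its
preimages in the higher jet spaces. Let $K_k$ be the field of quotients of
analytic functions of order at most $k$, and let $K=\bigcup K_k$. A statement
holds \emph{generically} if it holds near each point of a dense open set of
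infinite jets. Domains are shrunk without comment.

The total derivatives on solutions are $D_x,D_t$, and the characteristic
derivatives are
\[
D_i=D_t-\lambda_iD_x .
\]
An \emph{$i$-invariant} is a function $\theta$ with $D_i\theta=0$. If it is
nonconstant, then $D_x\theta\ne0$, and so
$D_j\theta=(\lambda_i-\lambda_j)D_x\theta\ne0$ for $j\ne i$. The system
\emph{has Darboux integrals} if, on some open set and for some $i$, there are
two functionally independent $i$-invariants.

Let $\cC$ be the $K$-span of the contact forms
$\eta^a_l=du^a_l-u^a_{l+1}dx-(D_tu^a_l)dt$. Total derivatives act on $\cC$ by
Lie derivative. It is a free $K[D_x]$-module on $\eta^a=\eta^a_0$, and
$D_t\eta=F'\eta$, where $F'$ is the Fr\'echet derivative of $F$.
\emph{Symmetries} $\varphi$ and \emph{adjoint symmetries} $\psi$ are the
solutions of the determining equations
\begin{equation}\label{det}
D_t\varphi=F'\varphi,\qquad D_t\psi=-F'^*\psi .
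\end{equation}
A conservation law $D_t\rho=D_x\sigma$ has the \emph{multiplier}
$\psi=\delta\rho/\delta u$. This is an adjoint symmetry, and locally it
determines the law up to a trivial one \cite{Ol}. We count conservation laws,
and measure their order, through their multipliers. A vector space $V$ of
functions on $M_k$ \emph{depends on $s$ functions} (of one variable) if the
space of $r$-jets of its elements has generic dimension $sr+O(1)$.

Two known theorems will be needed.

\begin{theorem}[Gabber \cite{Ga}]\label{gabber}
Let $\cD$ be a filtered ring whose associated graded ring is a commutative
Noetherian $\mathbb Q$-algebra, and let $\cM$ be a finitely generated module
with a good filtration. Then the radical of the annihilator of
$\operatorname{gr}\cM$ is closed under the Poisson bracket.
\end{theorem}

\begin{theorem}[Darboux \cite{Da}; Cartan--K\"ahler \cite{BCG}]\label{darboux}
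Let $M$ be an analytic manifold and $n\in\{1,2\}$. For $\alpha=1,\ldots,q$,
let $\pi_\alpha$ be a wedge product of the differentials of $n$ functions on
$M$, and let $\kappa_\alpha$ be a $1$-form on $M$ depending analytically on
$z\in\FF^q$. Suppose the algebraic ideal generated on $M\times\FF^q$ by
$\zeta_\alpha=\pi_\alpha\wedge(dz_\alpha-\kappa_\alpha)$ is closed under $d$.
Let $\Sigma\subset M$ be an $n$-dimensional submanifold on which no
$\pi_\alpha$ vanishes. Then all analytic data $z|_\Sigma$ extend to a unique
germ of an analytic solution of $\zeta_\alpha=0$.
\end{theorem}

In this form Theorem~\ref{darboux} is a case of Cartan's test. The closure
condition absorbs the torsion, the nonzero characters are $s_1=\dots=s_n=q$,
and the prolonged tableau has dimension $qn(n+1)/2$. For linear systems the
construction consists of linear Cauchy--Kovalevskaya problems, so the
solutions with polynomial data have a common domain.

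The remaining sections proceed as follows. Section two shows that an infinite
family of symmetries or adjoint symmetries of bounded order is parametrized by
a Darboux system. Section three constructs the hodograph transformation from
conservation laws, and section four constructs it from symmetries. Section
five treats semi-Hamiltonian systems, Goursat's equation and an inhomogeneous
three-component system. Section six indicates the limits of the results.

\section{Use of Darboux Systems to Parametrize Infinite Families}

\subsection{Darboux Systems}

On $\FF^s$, with coordinates $\theta_i$ and
$\partial_i=\partial/\partial\theta_i$, consider functions $\beta_{ij}$ with
$\beta_{ii}=0$ that satisfy
\begin{equation}\label{beta}
\partial_l\beta_{ij}=\beta_{il}\beta_{lj}\qquad(i,j,l\ \text{distinct}).
\end{equation}
They define a linear \emph{Darboux system} and its adjoint,
\begin{align}
&\partial_jH_i=\beta_{ji}H_j\qquad(i\ne j),\label{H}\\
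&\partial_jP_i=\beta_{ij}P_j\qquad(i\ne j).\label{P}
\end{align}
Transposing $\beta$ preserves \eqref{beta} and exchanges \eqref{H} with
\eqref{P}. For $s=1$ there are no equations.

Given a map $\theta:M\to\FF^s$ and forms $z_1,\ldots,z_s$ on $M$, put
\[
(\nabla z)_i=dz_i-\sum_j\beta_{ji}(\theta)\,d\theta_j\wedge z_j .
\]
The forms $d\theta_i\wedge(\nabla z)_i$ depend only on the forms
$d\theta_j\wedge z_j$. Direct expansion gives
\begin{align}
&d\sum_iP_i(\theta)\,d\theta_i\wedge z_i
=-\sum_iP_i(\theta)\,d\theta_i\wedge(\nabla z)_i ,\label{id1}\\
&d\theta_i\wedge(\nabla\nabla z)_i
=-d\theta_i\wedge\sum_l\Big(d\beta_{li}-\sum_j\beta_{lj}\beta_{ji}d\theta_j\Big)
\wedge d\theta_l\wedge z_l=0 .\label{id2}
\end{align}

\begin{lemma}\label{transfer}
Near a point where the $d\theta_i$ are nonzero and pairwise independent:
\begin{enumerate}
\item[(a)] If functions $b_{ij}$ on $M$, with $b_{ii}=0$, satisfy
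\begin{equation}\label{b}
\Big(db_{ij}-\sum_lb_{il}b_{lj}\,d\theta_l\Big)\wedge d\theta_i\wedge d\theta_j=0,
\end{equation}
then $b=\beta(\theta)$ for a solution $\beta$ of \eqref{beta}.
\item[(b)] If functions $W_i$ satisfy $d\theta_i\wedge(\nabla W)_i=0$, then
$W=H(\theta)$ for a unique solution germ $H$ of \eqref{H}.
\item[(c)] If $1$-forms $\gamma_i$ satisfy $d\theta_i\wedge(\nabla\gamma)_i=0$,
then there are functions $W_i$ with
$(\nabla W)_i\equiv\gamma_i$ modulo $d\theta_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Modulo the forms \eqref{b}, the exterior derivative of \eqref{b} is
\[
-\sum_{l,n}(b_{in}b_{nl}b_{lj}+b_{il}b_{ln}b_{nj})\,
d\theta_n\wedge d\theta_l\wedge d\theta_i\wedge d\theta_j ,
\]
which vanishes by symmetry in $l,n$. So Theorem~\ref{darboux} applies both on
$M$ and on $\FF^s$. Choose a surface $\Sigma\subset M$ on which all
$d\theta_i\wedge d\theta_j$ are nonzero, and solve \eqref{beta} with the data
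$b$ on $\theta(\Sigma)$. Then $\beta(\theta)=b$ by uniqueness on $M$. This
proves (a).

By \eqref{id2}, the forms
$\zeta_i=d\theta_i\wedge((\nabla z)_i-\gamma_i)$ in (c) satisfy
$d\zeta_i=-\sum_j\beta_{ji}d\theta_i\wedge\zeta_j$. Hence
Theorem~\ref{darboux} gives (c). Part (b) follows like (a), with $\gamma=0$
and a curve $\Sigma$.
\end{proof}

Now let $\theta_i$ be a nonconstant $i$-invariant of \eqref{sys} for
$i=1,\ldots,s$. Their differentials are pairwise independent. Let $\cP$ be the
$K$-span of the expressions $D_x^nP_i(\theta)$, regarded as linear functionals
of a solution $P$ of \eqref{P}. For vector fields $X,T$ with $T\theta_i\ne0$,
\begin{equation}\label{tri}
XP_i\in\frac{X\theta_i}{T\theta_i}\,TP_i+\sum_jKP_j,\qquad
D_iP_i=\sum_j\beta_{ij}(D_i\theta_j)P_j .
\end{equation}
Thus $\cP$ is closed under all partial derivatives. Since $P$ can be
prescribed freely on a line transverse to the coordinate hyperplanes,
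iterating \eqref{tri} shows that the $D_x^nP_i$ form a basis of $\cP$. In
particular, if $L$ is an $N\times s$ matrix over $K[D_x]$ of rank $s$, then the
family $LP(\theta)$ has bounded order and depends on $s$ functions. We write
$\cH$ for the corresponding space built from \eqref{H}.

\subsection{A Normal Form for Infinite Families}

On functions of order at most $k$, the derivative $D_i$ acts as a vector field
$X_i^y$ on $M_k$ that depends affinely on the parameters
$y=(u^a_{k+1+m_a})\in\FF^N$. Let $\fg_i$ be the smallest $K_k$-space of vector
fields that contains all $X^y_i$ and is closed under brackets. Its first
integrals are the $i$-invariants of order at most $k$. If there are no Darboux
integrals, the Frobenius theorem shows that the annihilator of $\fg_i$ is
either zero or spanned by one differential $d\theta_i$.

\begin{prop}\label{normal}
Suppose \eqref{sys} has no Darboux integrals. Let $V$ be an
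infinite-dimensional space of symmetries, or of adjoint symmetries, of order
at most $k$. Then $V$ depends on $s$ functions, where $1\le s\le N$.
Generically, after renumbering the speeds, there are nonconstant
$i$-invariants $\theta_i$ $(i\le s)$, a solution $\beta$ of \eqref{beta}, and
an $N\times s$ matrix $L$ over $K[D_x]$ such that:
\begin{enumerate}
\item[(a)] for every solution of \eqref{P}, $LP(\theta)$ is a symmetry
(respectively, adjoint symmetry) of order at most $k$, and these include a
subspace of finite codimension in $V$;
\item[(b)] $L$ has rank $s$;
\item[(c)] the components of $LP$ and their partial derivatives span $\cP$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\cD$ be the ring of linear differential operators on $M_k$ with
coefficients in $K_k$. Its graded ring $S$ is the symmetric algebra on the
vector fields. Let $\cM\subset\operatorname{Hom}_\FF(V,K_k)$ be the
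$\cD$-module generated by the component maps $v_1,\ldots,v_N$. Give $v_a$
degree $-m_a$ for symmetries and $m_a$ for adjoint symmetries. Write $\cM_r$
for the resulting good filtration, $G$ for the graded module, and $J\subset S$
for its annihilator. Up to a bounded shift of $r$, $\dim\cM_r$ is the generic
dimension of the space of $r$-jets of $V$.

If $\Lambda\subset\cM$ is a finite-dimensional submodule, the values of a
basis of $\Lambda$ on $v\in V$ satisfy a linear total differential system.
They vanish identically once they vanish at one generic point. So the common
kernel $V_\Lambda\subset V$ has finite codimension. In particular $\cM$ is
infinite-dimensional.

\emph{The characteristic variety.}
Freeze all jets of order greater than $k$ in \eqref{det}, and let $\xi,\tau$
be the vector fields that $D_x,D_t$ become. We obtain $N$ relations among the
generators of $G$. Where $\xi$ is invertible, their matrix is conjugate, by a
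diagonal matrix, to $\tau-\xi A$ or its transpose. Its determinant gives
\begin{equation}\label{char}
X_1^yX_2^y\cdots X_N^y\in J\qquad\text{for all }y .
\end{equation}

If an ideal $\mathfrak a$ is closed under the Poisson bracket and
$\fp\supset\mathfrak a$ is prime, then $\mathfrak aS_\fp\cap S$ is also
closed. This is seen by expanding $\{af,bg\}$ with $a,b\notin\fp$. By
Theorem~\ref{gabber}, each minimal prime $\fp$ of $J$ is therefore closed under
the bracket. Let $\fp$ be such a prime, other than the irrelevant ideal. The
sets $\{y:X_i^y\in\fp\}$ are affine subspaces, and they cover $\FF^N$ by
\eqref{char}. So one of them is all of $\FF^N$, and $\fg_i\subset\fp$. It
follows that $\fg_i$ has corank one and that $\fp$ is the ideal
$\fp_i=\fg_iS$ of the line spanned by $d\theta_i$.

For $y$ outside a proper affine subspace, $\xi\theta_i\ne0$, so
$X^y_j\notin\fp_i$ for $j\ne i$. Then \eqref{char} gives $X_i^y\in JS_{\fp_i}$
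for these $y$, and hence for all $y$. The ideal $J$ is itself closed under the
bracket. Indeed, operators of orders $n,n'$ with symbols in $J$ raise the
filtration by at most $n-1,n'-1$, so their commutator raises it by at most
$n+n'-2$. Consequently $\fg_i\subset JS_{\fp_i}$, and $G_{\fp_i}$ is a vector
space over the residue field of $\fp_i$. Its dimension is one, because
$\lambda_i-A$ has corank one.

Number the indices that occur as $1,\ldots,s$. Since $\cM$ is
infinite-dimensional, $s\ge1$. The sheaf of $G$ on projective space consists
of $s$ reduced points, so in large degrees
\begin{equation}\label{gr}
G_r\cong\bigoplus_{i=1}^s(S/\fp_i)_r .
\end{equation}
Here each summand is a line, and a vector field $X$ acts on the $i$th one by
the factor $X\theta_i$. In particular $\dim\cM_r=sr+O(1)$.

\emph{Choice of generators.}
We lower the filtration one characteristic at a time. The step is a Laplace
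transformation (compare \cite{Ts2}), and it parallels the derivation of
Darboux systems from Baker--Akhiezer functions \cite{Kr}.

Extend $d$ to forms with coefficients in $\cM$. Congruences modulo a subspace
refer to these coefficients. Fix a vector field $T$ on $M_k$ with all
$T\theta_i\ne0$. Consider a finite-dimensional subspace $\Lambda\subset\cM$ and
elements $e_1,\ldots,e_s\in\cM$, and put $\Lambda^+=\Lambda+\sum K_ke_i$. Call
these data \emph{admissible} if
\begin{enumerate}
\item[(A1)] $\Lambda^+$ generates $\cM$ over $K_k[T]$;
\item[(A2)] $dm\equiv\sum_i\mu_i(m)e_i\,d\theta_i$ modulo $\Lambda$ for all
$m\in\Lambda$, with scalars $\mu_i(m)$;
\item[(A3)] $de_i\wedge d\theta_i\equiv0$ modulo $\Lambda^+$.
\end{enumerate}
By \eqref{gr}, $\Lambda=\cM_r$ is admissible for large $r$, with $e_i$ lifting
generators of the summands of $G_{r+1}$. Choose admissible data with
$\dim\Lambda$ minimal.

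The elements $T^ne_i$ are independent modulo $\Lambda$. To see this, let
$\Lambda_n$ be spanned by $\Lambda$ and the $T^le_i$ with $l<n$. The operator
$T$ maps $\Lambda_n/\Lambda_{n-1}$ onto $\Lambda_{n+1}/\Lambda_n$, so a
relation would give $\dim\Lambda_n\le(s-1)n+O(1)$. But (A1) and \eqref{gr}
give $\cM_{r+n}\subset\Lambda_{n_0+n}$ for fixed large $r,n_0$ and all $n$,
which is a contradiction. It follows that the $\mu_i$ are well-defined linear
functionals on $\Lambda$.

By (A3), there are $1$-forms $\alpha_{jl}$ with
$de_j\equiv(Te_j/T\theta_j)d\theta_j+\sum_le_l\alpha_{jl}$ modulo $\Lambda$.
Wedge this with $d\theta_j$, apply $d$, and reduce modulo $\Lambda^+$. The
coefficient of $Te_l$ gives $d\theta_l\wedge\alpha_{jl}\wedge d\theta_j=0$.
Hence, with $\alpha_j=\alpha_{jj}$ and suitable scalars $b_{jl}$,
\begin{equation}\label{e}
de_j\wedge d\theta_j\equiv
\Big(e_j\alpha_j+\sum_{l\ne j}b_{jl}e_l\,d\theta_l\Big)\wedge d\theta_j
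\quad\text{modulo }\Lambda .
\end{equation}

We claim that all $\mu_i$ vanish. Suppose, say, that $\mu_1(f)=1$ for some
$f\in\Lambda$. Put
\[
\tilde\Lambda=\ker\mu_1,\qquad \tilde e_1=f,\qquad
\tilde e_j=e_j-b_{j1}f\quad(j\ne1).
\]
Then $\Lambda^+=\tilde\Lambda^+\oplus K_ke_1$ and $df\equiv e_1d\theta_1$
modulo $\tilde\Lambda^+$. This gives (A1) for the new data, and together with
\eqref{e} it gives (A3). For $m\in\tilde\Lambda$ there is a $1$-form $\alpha$
such that
\[
dm\equiv\sum_{j\ne1}\mu_j(m)\tilde e_j\,d\theta_j+f\alpha
\quad\text{modulo }\tilde\Lambda .
\]
Applying $d$ and reducing modulo $\tilde\Lambda^+$ yields
$e_1\,d\theta_1\wedge\alpha\equiv0$. So $\alpha$ is a multiple of $d\theta_1$,
and (A2) holds. This contradicts minimality and proves the claim.

Thus $\Lambda$ is a submodule, the $T^ne_i$ form a basis of $\cM/\Lambda$, and
\eqref{e} is an equality in this quotient. Apply $d$ to it. The coefficient of
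$e_j$ gives $d\alpha_j\wedge d\theta_j=0$, so locally
$\alpha_j\equiv dh_j/h_j$ modulo $d\theta_j$. Replacing $e_j$ by $e_j/h_j$, we
may take $\alpha_j=0$. The coefficients of the other $e_l$ then give
\eqref{b}, and $b=\beta(\theta)$ by Lemma~\ref{transfer}(a).

\emph{Conclusion.}
The relations \eqref{e} are now those satisfied by $P_i(\theta)$, and they
determine all partial derivatives of the basis $T^ne_i$. So
$e_i\mapsto P_i(\theta)$ identifies $K\otimes(\cM/\Lambda)$ with $\cP$,
compatibly with all partial derivatives. Define $LP$ to be the image of
$(v_1,\ldots,v_N)$. Then (c) holds, and $LP(\theta)$ has order at most $k$ and
satisfies the determining equation. For $v\in V_\Lambda$,
Lemma~\ref{transfer}(b), applied to the transpose of $\beta$, gives
$e_i(v)=P_i(\theta)$ for some $P$. Hence $v=LP(\theta)$, which proves (a).

Finally, the $K[D_x]$-span of the $v_a$ in $K\otimes\cM$ is stable under $D_t$
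by \eqref{det}. For each $i\le s$, some $v_a$ has nonzero class in
$G_{\fp_i}$. For large $n$, the leading term of
$D_x^n\prod_{j\le s,\,j\ne i}D_j\,v_a$ then spans the $i$th summand of
\eqref{gr}. So this span has finite codimension, which gives (b).
\end{proof}

\subsection{Absence of Quadratic Terms}

The next lemma is what ultimately forces linearity. Part (a) is a version of
the link between terminating Laplace sequences and Darboux integrals
\cite{JA,SZ}. Tensor products are taken over $K$.

\begin{lemma}\label{vanish}
\begin{enumerate}
\item[(a)] If \eqref{sys} has no Darboux integrals, then no $D_i$ preserves a
nonzero finite-dimensional subspace of $\cC$.
\item[(b)] Let $\cX$ be $\cC$, or a space $\cH$ with $s=N$. Suppose
$\cX\otimes\cX$ contains a nonzero finitely generated $K[D_x]$-submodule $\cZ$
that is stable under $D_t$. Then some $D_i$ preserves a nonzero
finite-dimensional subspace of $\cX$.
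\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $U$ be such a subspace, and take $k$ so large that a basis of $U$
consists of forms on $M_k$. For each basis form $\eta$ we have $\eta(D_i)=0$
and $\iota_{D_i}d\eta=D_i\eta\in U$. So every $X^y_i$ is a Cauchy
characteristic of the Pfaffian system $U$. Cauchy characteristics are closed
under brackets, hence $U$ annihilates $\fg_i$. But the annihilator of $\fg_i$
is zero or spanned by $d\theta_i$, which is not a contact form.

(b) Filter $\cC$ by the order of $\eta^a_l$, and $\cH$ by the number of
$x$-derivatives. For $r\ge0$ there is a basis $e_{1,r},\ldots,e_{N,r}$ of
$\cX_r/\cX_{r-1}$ with
\[
D_xe_{i,r}\equiv e_{i,r+1},\qquad D_te_{i,r}\equiv\lambda_ie_{i,r+1}
\quad\text{modulo }\cX_r .
\]
For $\cH$ take $D_x^rH_i$. For $\cC$ combine the $\eta^a_{r+m_a}$ using the
left eigenvectors of $A$.

Each $z\in\cZ\cap(\cX_r\otimes\cX)$ is congruent to $\sum_ie_{i,r}\otimes w_i$
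modulo $\cX_{r-1}\otimes\cX$. Let $U_i$ be the set of all $w_i$ that arise, for
all $r\ge0$. Applying $D_x$ raises $r$ and preserves the $w_i$. So each $U_i$
is a subspace, and some $U_i$ is nonzero. Elements of $\cZ$ at the same level
$r$ with independent $w_i$ are independent over $K[D_x]$. Therefore $U_i$ is
finite-dimensional.

Let $w\in U_i$. Applying $\prod_{j\ne i}D_j$ and rescaling, we find $z\in\cZ$
with $z\equiv e_{i,r}\otimes w$ and $r\ge1$. Then $D_iz\in\cX_r\otimes\cX$. The
terms of $z$ at level $r-1$ do not contribute to the coefficient of $e_{i,r}$
in $D_iz$. So that coefficient is $D_iw$ plus a multiple of $w$, and
$D_iw\in U_i$.
\end{proof}

\section{Use of Conservation Laws to Construct Hodograph Transformations}

\subsection{Necessary and Sufficient Conditions}

\begin{definition}\label{def}
A \emph{hodograph structure of rank $s\ge1$} for \eqref{sys} consists, after
renumbering the speeds, of nonconstant $i$-invariants $\theta_i$, a solution
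$\beta$ of \eqref{beta}, and functions $W_i$ of finite order
$(i=1,\ldots,s)$ with the following two properties. First,
\begin{equation}\label{W}
D_iW_i=\sum_j\beta_{ji}(\theta)(D_i\theta_j)W_j .
\end{equation}
Second, the contact forms $\gamma_i$ defined by $(\nabla W)_i\equiv\gamma_i$
modulo $d\theta_i$ are independent over $K[D_x]$. If $s=N$, the $\gamma_i$
generate a submodule of finite codimension $c$ in $\cC$. We call $c$ the
\emph{defect}.
\end{definition}

The $\gamma_i$ exist and are unique because \eqref{W} says that $(\nabla W)_i$
annihilates $D_i$, and the $1$-forms annihilating $D_i$ make up
$\cC\oplus K\,d\theta_i$. Their independence excludes trivial choices such as
$W=H(\theta)$ with a fixed $H$. A structure of rank one is the same thing as a
pair of independent $i$-invariants.

\begin{prop}\label{forms}
\begin{enumerate}
\item[(a)] For a hodograph structure and a solution $P$ of \eqref{P}, the form
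\begin{equation}\label{omega}
\omega_P=\sum_iP_i(\theta)\,W_i\,d\theta_i
\end{equation}
is closed on solutions. The multiplier $\psi$ of this conservation law is
determined by
\begin{equation}\label{mult}
\sum_a\psi_a\eta^a\equiv\sum_iP_i(\theta)(D_x\theta_i)\gamma_i
\quad\text{modulo }D_x\cC .
\end{equation}
Moreover,
\begin{equation}\label{gamma}
D_i\gamma_i=\sum_j\beta_{ji}(\theta)(D_i\theta_j)\gamma_j .
\end{equation}
\item[(b)] Suppose there are no Darboux integrals. Let $\theta$ and $\beta$ be
as in Definition~\ref{def}, and let $\gamma_i\in\cC$ be independent over
$K[D_x]$ and satisfy \eqref{gamma}. Then generically the $\gamma_i$ come from
a hodograph structure $(\theta,\beta,W)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) By \eqref{id1}, $d\omega_P=\sum_iP_i\gamma_i\wedge d\theta_i$, which
vanishes on solutions. Write $\omega_P=\rho\,dx+\sigma\,dt+\nu$ with
$\nu\in\cC$. Comparing the terms in $\cC\wedge dx$ gives
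\[
\sum_{a,l}\frac{\partial\rho}{\partial u^a_l}\eta^a_l-D_x\nu
=\sum_iP_i(D_x\theta_i)\gamma_i ,
\]
and integration by parts yields \eqref{mult}. By \eqref{id2},
$d\theta_i\wedge(\nabla\gamma)_i=0$. Contracting with $D_i$ gives
\eqref{gamma}.

(b) Equation \eqref{gamma} says that $\iota_{D_i}(\nabla\gamma)_i=0$. Hence
\[
d\theta_i\wedge(\nabla\gamma)_i=d\theta_i\wedge\Gamma_i
\quad\text{for some }\Gamma_i\in\textstyle\bigwedge^2\cC .
\]
By \eqref{id2}, $d\theta_i\wedge(\nabla\Gamma)_i=0$. Contracting with $D_i$
shows that the $\Gamma_i$ satisfy \eqref{gamma} too. Their $K[D_x]$-span in
$\cC\otimes\cC$ is therefore stable under $D_t$, and $\Gamma=0$ by
Lemma~\ref{vanish}. Now Lemma~\ref{transfer}(c), applied on a jet space that
carries all the $\gamma_i$, provides $W$. Contracting
$(\nabla W)_i\equiv\gamma_i$ with $D_i$ gives \eqref{W}.
\end{proof}

In the next proof, the $\gamma_i$ are read off by integrating by parts in an
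identity that is linear in the solution $P$ of the adjoint system. The same
device is used in \cite{ABW} to find the dependent variables of a linearizing
point transformation.

\begin{theorem}[Necessary conditions for infinitely many conservation laws]
\label{thm:nec}
Suppose \eqref{sys} has no Darboux integrals. Let $V$ be an
infinite-dimensional space of conservation law multipliers, or more generally
of adjoint symmetries, of order at most $k$. Then $V$ depends on $s$ functions,
where $2\le s\le N$. Generically there is a hodograph structure of rank $s$
such that the multipliers of the laws \eqref{omega} have order at most $k$ and
include a subspace of finite codimension in $V$.
\end{theorem}

\begin{proof}
Take $\psi=LP(\theta)$ from Proposition~\ref{normal}, and define
$\gamma_i=(D_x\theta_i)^{-1}\sum_aL_{ai}^*\eta^a$. These forms are independent
over $K[D_x]$, because $L^*$ has rank $s$. Integration by parts gives
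\eqref{mult} as a congruence modulo $D_x(\cC\otimes\cP)$. By \eqref{det},
$D_t\sum_a\psi_a\eta^a$ lies in $D_x(\cC\otimes\cP)$. So the same is true of
\[
\sum_i\big(D_t(P_i\gamma_iD_x\theta_i)-D_x(P_i\gamma_iD_t\theta_i)\big)
=\sum_i(D_x\theta_i)\,D_i(P_i\gamma_i).
\]
Using \eqref{tri} and the identity
$D_x\theta_i\,D_i\theta_j=-D_x\theta_j\,D_j\theta_i$, we rewrite this as
\[
\sum_iP_i\,(D_x\theta_i)
\Big(D_i\gamma_i-\sum_j\beta_{ji}(D_i\theta_j)\gamma_j\Big).
\]
This expression contains no derivatives of $P$, whereas every nonzero element
of $D_x(\cC\otimes\cP)$ does. So it vanishes, and \eqref{gamma} holds.
Proposition~\ref{forms} now gives a hodograph structure for which $\omega_P$
has the multiplier $LP(\theta)$. Rank one is impossible, since it would
provide Darboux integrals.
\end{proof}

\begin{theorem}[Sufficient conditions for infinitely many conservation laws]
\label{thm:suf}
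Suppose \eqref{sys} has a hodograph structure of rank $s$. Then the laws
\eqref{omega} have bounded order and depend on $s$ functions. Near any point
where all $D_x\theta_i\ne0$, each analytic solution of \eqref{sys} satisfies
\begin{equation}\label{hod}
W_i=H_i(\theta_1,\ldots,\theta_s),\qquad i=1,\ldots,s,
\end{equation}
for a unique solution germ $H$ of the linear system \eqref{H}.
\end{theorem}

\begin{proof}
Write $(D_x\theta_i)\gamma_i=\sum_aL^*_{ai}\eta^a$. Then $L$ has rank $s$, and
the multiplier of $\omega_P$ is $LP(\theta)$ by \eqref{mult}. This proves the
first statement. On a solution the $\gamma_i$ vanish and the $d\theta_i$ are
pairwise independent, so Lemma~\ref{transfer}(b) gives \eqref{hod}.
\end{proof}

Darboux integrals are themselves a structure of rank one. The two theorems
therefore combine into a criterion that needs no further hypothesis.

\begin{cor}\label{cor:main}
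The system \eqref{sys} has infinitely many independent conservation laws of
bounded order on some open set if and only if it has a hodograph structure on
some open set.
\end{cor}

\subsection{Integration of the System}

When $s=N$, the passage from $u$ to $H$ can be reversed.

\begin{theorem}[Integration by a linear system and ODEs]\label{thm:int}
Suppose \eqref{sys} has a hodograph structure of rank $N$ and defect $c$. There
are jet coordinates $q=(q^1,\ldots,q^c)$, an integer $m$ and a dense open set
of jets, all independent of $H$, with the following property. Let $H$ solve
\eqref{H}, and let $p$ be a point of this set at which
\begin{equation}\label{fin}
D_x^n\big(W_i-H_i(\theta)\big)=0,\qquad i\le N,\quad 0\le n\le m .
\end{equation}
Then near $p$ the finite equations \eqref{fin} imply, through the implicit
function theorem, relations
\begin{equation}\label{ode}
u=U(x,t,q),\qquad q_x=f(x,t,q),\qquad q_t=g(x,t,q).
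\end{equation}
The two systems of ODEs in \eqref{ode} are compatible. Their solutions yield
solutions of \eqref{sys} that satisfy \eqref{hod}, and they yield all such
solutions near $p$. If $c=0$, no integration is needed.
\end{theorem}

\begin{proof}
Choose $q$ among the $u^a_l$ so that their contact forms are a basis of $\cC$
modulo the submodule generated by the $\gamma_i$. Put $Z_i=W_i-H_i(\theta)$.
In the ring of germs at $p$, let $I_n$ be the ideal generated by the
$D_x^lZ_i$ with $l\le n$, and let $\Sigma_n$ be its zero set. The $Z_i$ satisfy
\eqref{W}, so both $D_x$ and $D_t$ map $I_n$ into $I_{n+1}$. Also
$(\nabla Z)_i\equiv\gamma_i$ modulo $d\theta_i$. Contracting with $D_x$ shows
that the multiple of $d\theta_i$ here has its coefficient in $I_1$. Hence
$dZ_i-\gamma_i$ has coefficients in $I_1$, and
\begin{equation}\label{dZ}
d(D_x^nZ_i)\equiv D_x^n\gamma_i\quad\text{modulo }I_{n+1}.
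\end{equation}

Choose $n_1$ so that the differentials of $u,D_xq,D_tq$ lie in the $K$-span of
$dx,dt,dq$ and the $D_x^n\gamma_i$ with $n<n_1$. Choose $n_2>n_1$ so that
$n_2\ge n_1+l$ for every $u^a_l$ occurring in $F,\theta,W,q$, and put
$m=n_2+1$. Take $p$ in the dense open set where these expansions are regular,
all $D_x\theta_i\ne0$, and $dx,dt,dq,D_x^n\gamma_i$ $(n\le n_2)$ are
independent.

By \eqref{dZ}, for $n\le n_2$ the generators of $I_n$ have independent
differentials at $p$, and $(x,t,q)$ is a submersion on the manifold
$\Sigma_n$. On $\Sigma_{n_1}$, the differentials of $u,D_xq,D_tq$ are
combinations of $dx,dt,dq$. So there are functions $U,f,g$ of $(x,t,q)$ such
that
\[
u-U,\qquad D_xq-f,\qquad D_tq-g
\]
lie in $I_{n_1}$. Every solution of \eqref{sys} and \eqref{hod} near $p$
therefore satisfies \eqref{ode}.

For the converse, put $X=\partial_x+f\partial_q$ and
$T=\partial_t+g\partial_q$. Induction gives $u^a_l\equiv X^lU^a$ modulo
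$I_{n_1+l}$. Let $[U]$ denote the substitution of $X^lU^a$ for $u^a_l$. Then
\[
Tf-Xg,\qquad TU-F[U],\qquad Z[U],\qquad q[U]-q
\]
are functions of $(x,t,q)$ that lie in $I_{n_2}$. They vanish identically,
because $(x,t,q)$ is a submersion on $\Sigma_{n_2}$. The first identity is the
compatibility of the ODEs. The others say that $u=U(x,t,q(x,t))$ solves
\eqref{sys} and \eqref{hod} and has the jet coordinates $q$.
\end{proof}

For $N=2$ the inequality $2\le s\le N$ leaves only one case.

\begin{cor}
Suppose a hyperbolic second-order equation in the plane, or any system
\eqref{sys} with $N=2$, has infinitely many conservation laws of bounded
order. Then either it has Darboux integrals, or generically it is solved by
ODEs together with a linear system
$\partial_2H_1=\beta_{21}H_2$, $\partial_1H_2=\beta_{12}H_1$.
\end{cor}

\subsection{Computational Steps}

For a chosen order $k$, the proofs give the following procedure.

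\textbf{Step 1:} Compute the spaces $\fg_i$, which takes only differentiation
and linear algebra. If one has corank at least two, there are Darboux
integrals. If all have corank zero, the first part of the proof of
Proposition~\ref{normal} shows that there are only finitely many conservation
laws and symmetries of order at most $k$. Otherwise integrate to find the
$\theta_i$.

\textbf{Step 2:} Complete the determining equations for adjoint symmetries to
involution, and read off $s$. Repeat the reduction
$\Lambda\to\tilde\Lambda$ until it stops. This gives $\beta$ and $L$.

\textbf{Step 3:} Obtain $\gamma$ from $L$ by integration by parts. Then find
one solution $W$ of the linear system $(\nabla W)_i\equiv\gamma_i$ modulo
$d\theta_i$. If $s=N$, apply Theorem~\ref{thm:int}.

\section{Use of Symmetries to Construct Hodograph Transformations}

\begin{theorem}[Necessary and sufficient conditions for defect zero]
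\label{thm:sym}
If \eqref{sys} has no Darboux integrals and has a space of symmetries of
bounded order that depends on $N$ functions, then generically it has a
hodograph structure of rank $N$ and defect zero. Conversely, every such
structure yields symmetries of bounded order that depend on $N$ functions.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{normal} and transpose $\beta$, so that the symmetries
are $\varphi=LH(\theta)$. Consider the $K[D_x]$-linear map $\cC\to\cH$ given
by $\eta^a\mapsto\varphi^a$. It commutes with $D_t$ by \eqref{det}. Since $L$
has rank $N$, it is injective and its image $\cC'$ has finite codimension. We
show that $\cC'=\cH$.

No $D_i$ preserves a nonzero finite-dimensional subspace $U\subset\cH$.
Otherwise, because $[D_i,D_x]=(D_x\lambda_i)D_x$, it would preserve the span
of $U,D_xU,\ldots,D_x^nU$. For large $n$ this span meets $\cC'$ nontrivially,
contrary to Lemma~\ref{vanish}(a).

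The commutator of the symmetries attached to two solutions of \eqref{H} is a
symmetry. As a bilinear functional of the two solutions, it has the components
\[
B^a=\sum_{b,l}\Big(D_x^l\varphi^b\otimes\frac{\partial\varphi^a}{\partial u^b_l}
-\frac{\partial\varphi^a}{\partial u^b_l}\otimes D_x^l\varphi^b\Big)
\in\cH\otimes\cH .
\]
Since $D_tB=F'B$, Lemma~\ref{vanish}(b) gives $B=0$. Reduce the first tensor
factor modulo $\cC'$. The $D_x^l\varphi^b$ are linearly independent, so every
$\partial\varphi^a/\partial u^b_l$ lies in $\cC'$.

The relation $[\partial/\partial u^b_l,D_x]=\partial/\partial u^b_{l-1}$ (zero
for $l=0$) now shows that $\cC'$ is stable under all
$\partial/\partial u^b_l$. It is stable under $D_x$ and $D_t$, hence also under
$\partial_x$ and $\partial_t$. By Proposition~\ref{normal}(c), $\cC'=\cH$. The
preimages $\gamma_i$ of the $H_i$ thus form a $K[D_x]$-basis of $\cC$, and they
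satisfy \eqref{gamma}. Proposition~\ref{forms}(b) gives the required
structure.

Conversely, if the defect is zero, then $\eta=L\gamma$ with $L$ invertible.
The $K[D_x]$-linear map $\gamma_i\mapsto H_i(\theta)$ commutes with $D_t$,
because both sides satisfy \eqref{gamma}. Hence $LH(\theta)$ is a symmetry for
every solution of \eqref{H}.
\end{proof}

\section{Examples}

The first two examples are classical. The third shows that the class found
here contains inhomogeneous systems that no point transformation linearizes.
In the last two we use characteristic coordinates $(x,y)$, and a linear change
of these variables produces the form \eqref{sys}.

\subsection{Linearization of Semi-Hamiltonian Systems}

The system $r^i_t=\lambda_i(r)r^i_x$ is semi-Hamiltonian when there are nonzero
functions $h_i(r)$ with
$\partial_jh_i/h_i=\partial_j\lambda_i/(\lambda_j-\lambda_i)$ for $j\ne i$. Then
$\beta_{ji}=\partial_jh_i/h_j$ satisfies \eqref{beta}, and both $(h_i)$ and
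$(\lambda_ih_i)$ solve \eqref{H}. The functions
\[
\theta_i=r^i,\qquad W_i=h_i\,(x+\lambda_it)
\]
satisfy \eqref{W}, with $\gamma_i=-h_i\eta^i/r^i_x$. So the defect is zero, and
\eqref{hod} is Tsarev's formula $x+\lambda_i(r)t=H_i(r)/h_i(r)$.

\subsection{Linearization of Goursat's Equation}

For the equation $u_{xy}=2\sqrt{u_xu_y}$ of \cite{Go}, take
\[
\theta=(x,y),\qquad W=(\sqrt{u_x},\sqrt{u_y}),\qquad\beta_{12}=\beta_{21}=1 .
\]
The $\gamma_i$ are nonzero multiples of the contact forms of $u_x$ and $u_y$,
so the defect is one. The ODEs of Theorem~\ref{thm:int} are $u_x=H_1^2$ and
$u_y=H_2^2$, where $\partial_yH_1=H_2$ and $\partial_xH_2=H_1$.

\subsection{Linearization of an Inhomogeneous Three-Component System}

Consider
\begin{equation}\label{ex}
\begin{aligned}
&a_y=\tfrac12(a-b)+(a-z)z_y,\qquad b_x=\tfrac12(a-b)+(z-b)z_x,\\
&(z-b)z_x=(a-z)z_y .
\end{aligned}
\end{equation}
Its characteristic directions $\partial_y$, $\partial_x$ and
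$(z-b)\partial_x-(a-z)\partial_y$ are distinct when $z\ne a,b$. They have the
invariants $\theta=(x,y,z)$. Put $(\kappa_1,\kappa_2,\kappa_3)=(1,-1,0)$ and,
for $i\ne j$,
\[
c_{ij}=\frac1{\kappa_i-\kappa_j},\qquad
h_i=\exp\Big(-\sum_{l\ne i}c_{il}\theta_l\Big),\qquad
\beta_{ji}=-c_{ij}\frac{h_i}{h_j}.
\]
Then \eqref{beta} holds, and \eqref{ex} is equivalent to \eqref{W} with
$W=(h_1a,h_2b,h_3z)$. The $\gamma_i$ are related to the contact forms of
$a,b,z$ by a triangular matrix that is invertible where $z_x\ne0$. So the
defect is zero.

The solutions of \eqref{H} are $H_i=h_i\partial_i\Phi$, where
$(\kappa_i-\kappa_j)\partial_i\partial_j\Phi=\partial_i\Phi-\partial_j\Phi$.
The generic solution of \eqref{ex} is therefore given by
\[
z=\partial_3\Phi(x,y,z),\qquad a=\partial_1\Phi(x,y,z),\qquad
b=\partial_2\Phi(x,y,z).
\]

No point transformation maps \eqref{ex} to a linear system. If one did, the
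three families would have nonconstant invariants of order zero that are all
functions of the same two variables. Expanding $D_yf=0$ for $f(x,y,a,b,z)$ in
the free quantities $b_y,z_y$ and then in $b$ gives $f=f(x)$. In the same way
$D_xf=0$ gives $f=f(y)$. The third invariant would then be a function of $x$
and $y$ annihilated by $(z-b)\partial_x-(a-z)\partial_y$ for all $a,b,z$, hence
constant.

\section{Concluding Remarks}

For systems with simple characteristics in two variables, an infinite family
of conservation laws of bounded order always comes from a linear system. That
system naturally has one independent variable for each characteristic family
involved. This is why criteria based on invertible mappings, which keep the
number of independent variables fixed, do not detect systems such as
\eqref{ex}. In the absence of Darboux integrals, Theorem~\ref{thm:nec} also
shows that the adjoint symmetries of each order are locally multipliers, apart
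from a finite-dimensional space.

The results are local, analytic and generic. They give no bound on the order
$k$ at which an infinite family first appears, so the procedure of section
three is a test at each given order. When Darboux integrals are present,
Corollary~\ref{cor:main} still applies, but we have not described all
conservation laws of bounded order. The criterion concerns integrability by
hodograph transformations only, and says nothing about integrability through
Lax pairs as studied in \cite{OS}. It would be interesting to bound $k$ and to
extend Proposition~\ref{normal} to multiple characteristics.

\end{document}
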